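\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm0}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\rrr{\mathbb{R}}
\def\ccc{\mathbb{C}}
\def\zzz{\mathbb{Z}}
\def\hh{\mathbb{H}}
\def\ff{\mathbb{F}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Diameters of Compact Lie Group Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group with trivial center, metrized by the operator norm of its adjoint representation. We show that the least diameter of a quotient $G/H$ by a proper closed subgroup is $\arccos(\frac{3\sqrt5-1}{8})$. It is attained by the Poincar\'e homology sphere and its powers, and every other quotient has diameter at least $\pi/4$. We also show that the nonzero diameters of double coset spaces $K\backslash G/H$ have a universal lower bound when $G$ is simple, but not in general. This answers two questions of Freedman, Kitaev and Lurie.
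\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The diameter of a homogeneous space $G/H$ measures how closely the subgroup $H$ approximates $G$. A lower bound for it therefore gives a test for a set of elements to generate a dense subgroup, such as is needed to recognize a universal set of quantum gates.

Let $G$ be a compact connected Lie group with trivial center, and give its Lie algebra $\fg$ the negative of the Killing form. Set
\[
|g|=\max_{0\ne Y\in\fg}\angle(Y,\Ad_gY),\qquad d(x,y)=|x^{-1}y|.
\]
Then $d$ is a bi-invariant metric, of diameter $\pi$ if $G\neq 1$. On $SO(3)$, $|g|$ is the angle of rotation, and on a product it is the maximum over the factors. Quotients of $G$ always carry the metric induced by $d$. Freedman, Kitaev and Lurie \cite{FKL} proved:

\begin{thm0}
There is a constant $b\approx 0.124$ such that $\diam(G/H)\ge b$ for every such $G$ and every proper closed subgroup $H$.
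\end{thm0}

In Remarks (3) and (4) of their introduction they ask two questions. Is $SO(3)/I$, where $I$ is the icosahedral group, the homogeneous space of smallest diameter? Is there a similar universal bound for double coset spaces $K\backslash G/H$? They obtain the bound $\pi/4$ when $H$ is connected, so the difficulty in the first question lies with the finite subgroups. For $PU(n)$, a related universality test by nets of explicit radius is given in \cite{OSH}.

More is known for spheres. Dunbar, Greenwald, McGowan and Searle \cite{DGMS} found the least diameter of a quotient of $S^3$. Gorodski, Lange, Lytchak and Mendes \cite{GLLM} found a bound for quotients of $S^n$ independent of $n\geq2$, and Green \cite{Gr} showed that for finite groups the least diameter tends to $\pi/2$. Recently Chen, Deng and Zhang \cite{CDZ} treated the Riemannian quotients of irreducible compact symmetric spaces, with a bound depending on the rank. In the two questions above the rank is unbounded. We answer both.

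\begin{thma}
If $H$ is a proper closed subgroup of $G$, then
\[
\diam(G/H)\ge\beta=\diam(SO(3)/I),
\]
where $\beta=\arccos(\frac{3\sqrt5-1}{8})$. More precisely, $\diam(G/H)\ge\pi/4$ unless $G=SO(3)^m\times G'$ with $m\geq1$ and $H$ is conjugate to $I^m\times G'$, in which case the diameter is $\beta$.
\end{thma}

Here $\beta\approx0.776$, while $\pi/4\approx0.785$.

The method resembles that of \cite{DGMS}. There a diameter is bounded below by finding the points of an orbit nearest to $1$, and then a distant point of the Voronoi cell, or \emph{pre-fundamental domain}, of $1$. The nearest points are read off from a list of the subgroups of $O(4)$. We have no such list, but the identity is fixed by the conjugation action of all of $H$, so the faces of its cell come in $H$-orbits. The normals to the nearest faces are at least $\pi/3$ apart, and this is enough to locate a distant point. Arguments with a shortest element go back to Bieberbach and Frobenius, and the angle $\pi/3$ is familiar from Blichfeldt's theorem on eigenvalues \cite{Bl} and from Gromov's short generators. The proof of Theorem A uses no classification of finite groups beyond that of the subgroups of $SO(3)$.

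\begin{thmb}
There is a constant $c_0>0$ such that
\[
\diam(K\backslash G/H)\ge c_0
\]
whenever $G$ is simple and $K,H$ are closed subgroups with $KH\ne G$. In contrast, $SO(3)^{2m}$ has a double coset space of positive diameter at most $\pi/(2m)$.
\end{thmb}

Theorem B does depend on the classification of finite simple groups, through \cite{Co}, \cite{GLLM} and \cite{SSZ}. Bernstein's inequality for invariants of low degree, which we use in both theorems, is applied to Grassmannians in \cite{CDZ}.

The next three sections prove Theorem A, by increasing rank of the simple factors of $G$. Section \ref{S:double} proves Theorem B, and a last section collects the conclusions.

\section{Rank One}\label{S:one}

We first fix notation. For $X\in\fg$, let $\|X\|$ be its Euclidean norm and $|X|$ the operator norm of $\ad X$. Roots are real linear forms on the Lie algebra of a maximal torus, so that $\exp Z$ turns the root plane of $\alpha$ through the angle $\alpha(Z)$. The coroot $\alpha^\vee$ satisfies $\alpha(\alpha^\vee)=2$ and $\exp(2\pi\alpha^\vee)=1$. We write $S_\alpha$ for the corresponding subgroup $SU(2)$ or $SO(3)$.

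By \cite[Section 2]{FKL}, an element $g$ with $|g|<2\pi/3$ has exactly one logarithm $X$ with $|X|<2\pi/3$, and $|X|=|g|$. We call it the \emph{small logarithm}. By uniqueness, it is fixed by every element commuting with $g$.

A subgroup is a \emph{net} in a set if every point of the set is at distance less than $\pi/4$ from it. Thus a closed subgroup $H$ is a net in $G$ exactly when $\diam(G/H)<\pi/4$.

\begin{lemma}\label{T:bern}
Let $f:G\to\rrr$ be continuous, nonconstant, and constant on each double coset $KgH$. Suppose that $q\ge2$ and that each function $t\mapsto f(g\exp tX)$ is a finite linear combination of functions $e^{i\lambda t}$ with $\lambda$ real and $|\lambda|\le q|X|$. Then $\diam(K\backslash G/H)\ge\pi/q$.
\end{lemma}

\begin{proof}
Normalize $f$ to have range $[-1,1]$. If the diameter is less than $\pi/q$, there are $g$ and $X$ with $|X|<\pi/q$ such that $\phi(t)=f(g\exp tX)$ has $\phi(0)=1$ and $\phi(1)=-1$. Bernstein's inequality in its sharp form \cite[Section 11.4]{Bo} says that $\phi'^2\le q^2|X|^2(1-\phi^2)$. Hence $\arccos\phi$ is $q|X|$-Lipschitz, and $\pi\le q|X|$, a contradiction.
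\end{proof}

\begin{lemma}\label{T:red}
If $\Ad_H$ preserves a subspace of $\fg$ which is not an ideal, then $\diam(G/H)\ge\pi/2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the subspace, and put $f(g)=\tr(\Pi\Ad_g\Pi\Ad_g^{-1})$. We have $f(g)=f(1)$ only when $\Ad_g$ preserves the subspace, so $f$ is nonconstant. Apply Lemma \ref{T:bern} with $q=2$.
\end{proof}

\begin{proposition}\label{T:rankone}
The finite nets in $SO(3)^m$, $m\geq1$, are the conjugates of $I^m$, and $\diam(SO(3)^m/I^m)=\beta$.
\end{proposition}

\begin{proof}
The pre-fundamental domain of the binary icosahedral group in $S^3$ is a dodecahedron whose vertices are at distance $\arccos((3\sqrt2+\sqrt{10})/8)$ from $1$ \cite[Section 4.4]{DGMS}. Passing to angles of rotation doubles this number and gives $\beta<\pi/4$. Taking powers does not change the diameter.

Conversely, let $H$ be a finite net in $SO(3)$. It is neither cyclic nor dihedral, by Lemma \ref{T:red}. A ball of radius $r$ has Haar measure $(r-\sin r)/\pi$, which is less than $1/40$ for $r=\pi/4$. So $H$ has more than $40$ elements and is icosahedral.

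For general $m$, each projection of a net is a net, so we may assume that $H\subset I^m$ maps onto each factor. Its image in any two factors has more than $1600$ elements, and is therefore $I\times I$ by Goursat's lemma. A subgroup of a product of nonabelian simple groups which maps onto each pair of factors is the whole product.
\end{proof}

\section{Rank Two}\label{S:two}

Our aim in this section and the next is to show that only the powers of $SO(3)$ contain finite nets. The first three lemmas hold in every rank.

Let $H\ne1$ be a finite subgroup of $G$. Choose $k\in H-\{1\}$ nearest to $1$ in the bi-invariant \emph{Riemannian} metric, and write $k=\exp Y$ with $\|Y\|$ equal to this distance. Thus $Y$ points to a nearest face of the Riemannian pre-fundamental domain. Let $L$ be the identity component of the centralizer of $k$. It is a proper subgroup of maximal rank.

\begin{lemma}\label{T:near}
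An element $h\in H$ lies in $L$ in each of the following cases:
\begin{enumerate}
\item[(a)] $|h|<2\pi/3$ and $\angle(Y,\Ad_hY)<\pi/3$;
\item[(b)] $d(h,L)<\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we can write $h=ux$ with $x\in L$ and $|u|<2\pi/3$, so that $Y'=\Ad_xY$ satisfies $\angle(Y',\Ad_uY')<\pi/3$. (In (a), take $x=1$.) Now $\exp Y'=k$ and $\exp(\Ad_uY')=hkh^{-1}$. The exponential map of a compact group does not increase Riemannian distances, so the Riemannian distance between these two elements of $H$ is at most
\[
\|Y'-\Ad_uY'\|<\|Y\|.
\]
By the choice of $k$, they are equal. Hence $u$ commutes with $k$, its small logarithm is fixed by $\Ad_k$, and $u\in L$.
\end{proof}

Suppose that $H$ is a net in $G$. By (b), $H\cap L$ is a net in $L$. The group $\bar L=L/Z(L)$ has trivial center, and the projection $L\to\bar L$ does not increase $|\cdot|$, since the adjoint representation of $\bar L$ is contained in $\fg$. Consequently:
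\begin{equation}\label{E:descent}
\text{the image of $H\cap L$ is a finite net in $\bar L$.}
\end{equation}

\begin{lemma}\label{T:torus}
If $H$ is a finite net in $G$, there is a maximal torus $T$ which contains every $h\in H$ with $d(h,T)<\pi/3$. In particular, $H\cap T$ is a net in $T$.
\end{lemma}

\begin{proof}
We use induction on $\dim G$, the trivial group being clear. By \eqref{E:descent} there is such a torus $\bar T$ in $\bar L$. Its preimage $T$ is a maximal torus of $L$, hence of $G$. If $h\in H$ and $d(h,T)<\pi/3$, then $h\in L$ by Lemma \ref{T:near}(b), and the image of $h$ lies in $\bar T$.
\end{proof}

Call $(G,H)$ a \emph{minimal counterexample} if $H$ is a finite net in $G$, the group $G$ is not a power of $SO(3)$, and $\dim G$ is least possible. (The trivial group counts as a power.) Since nets project to nets, $G$ is then simple of rank at least two. By Lemma \ref{T:red}, $H$ acts irreducibly on $\fg$. For $Z$ in the Lie algebra of any maximal torus, put
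\[
\sigma(Z)=\sum_{\alpha>0,\ \alpha(Z)\ne0}\Bigl(\cos\alpha(Z)-\frac12\Bigr).
\]
In parts (a), (c) and (d) below, roots refer to a maximal torus tangent to $Y$.

\begin{lemma}\label{T:min}
A minimal counterexample has the following properties.
\begin{enumerate}
\item[(a)] $L$ fixes $Y$. If $\alpha(Y)=0$, then $H$ contains a conjugate of $\exp(\frac\pi5\alpha^\vee)$.
\item[(b)] If $\exp Z\in H$ and $|Z|<2\pi/3$, then $\sigma(Z)\le0$.
\item[(c)] If $G\ne G_2$ and $\alpha(Y)=0$, then $G$ has type $B_n$, $n\geq2$, and $\alpha$ is short.
\item[(d)] Suppose that $G\ne G_2$ and $\alpha(Y)\ne0$. Let $x_\alpha=\exp(\frac\pi8E)$, where $E$ lies in the root plane of $\alpha$ and $\|E\|=\|\alpha^\vee\|$. Then every $h\in H$ with $d(h,x_\alpha)<\pi/4$ satisfies $\angle(Y,\Ad_hY)\ge\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The roots of $L$ are those with $\alpha(Y)\in2\pi\zzz$. By \eqref{E:descent}, minimality and Proposition \ref{T:rankone}, we have $\bar L=SO(3)^m$ for some $m\ge0$, and $H\cap L$ maps onto a conjugate of $I^m$. Let $\alpha$ be a root of $L$, and let $D\subset S_\alpha Z(L)$ be the preimage in $H\cap L$ of the corresponding factor $I$. Then $[D,D]$ lies in $S_\alpha$ and maps onto $I$. It is the full preimage of $I$ in $S_\alpha$, because a lift of an involution to $SU(2)$ has square $-1$. So it contains a conjugate of $\exp(\frac\pi5\alpha^\vee)$. The choice of $k$ now gives $\|Y\|\le\frac\pi5\|\alpha^\vee\|$. Hence $|\alpha(Y)|\le2\pi/5$, and so $\alpha(Y)=0$. Thus the roots of $L$ are exactly those vanishing on $Y$, which proves (a).

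(b) Let $h=\exp Z$, and let $P$ be the projection onto the orthogonal complement of the fixed space of $\Ad_h$. Apply (a) and Lemma \ref{T:near}(a) to the $H$-conjugates of $h$. We find that $h$ either fixes a given $Y'\in\Ad_HY$ or moves it through an angle of at least $\pi/3$. In either case
\[
\|(\Ad_h-1)Y'\|^2\ge\|PY'\|^2.
\]
Sum over the orbit. The symmetric operator $\sum Y'\otimes Y'$ commutes with $H$, so it is a positive scalar. Therefore $\tr\bigl((\Ad_h-1)^*(\Ad_h-1)\bigr)\ge\tr P$. A positive root with $\alpha(Z)\neq0$ contributes $4-4\cos\alpha(Z)$ on the left and $2$ on the right, which gives (b).

(c) Let $p$ and $q$ count the positive roots whose value on $\alpha^\vee$ is $\pm1$ and $\pm2$, respectively. By (a) and (b),
\[
p\Bigl(\cos\frac\pi5-\frac12\Bigr)\le q\Bigl(\frac12-\cos\frac{2\pi}5\Bigr).
\]
The brackets are $0.309\ldots$ and $0.190\ldots$, so $p<q$. If $\alpha$ is long, or if all roots have the same length, then $q=1\le p$. For a short root of $C_n$, $n\ge3$, we have $(p,q)=(4n-8,3)$, and for a short root of $F_4$ we have $(p,q)=(8,7)$. Only the short roots of $B_n$ remain.

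(d) The element $x_\alpha$ is conjugate to $\exp(\frac\pi8\alpha^\vee)$, so $|x_\alpha|=\pi/4$ and $|h|<\pi/2$. It turns $\alpha^\vee$ through $\pi/4$ towards the root plane of $\alpha$, which by (a) is orthogonal to the Lie algebra $\fl$ of $L$. Hence $\Ad_h\alpha^\vee\notin\fl$, and so $h\notin L$. Now apply Lemma \ref{T:near}(a).
\end{proof}

\begin{proposition}\label{T:ranktwo}
There is no minimal counterexample of rank two.
\end{proposition}

\begin{proof}
We consider the three types separately.

\smallskip\noindent
$\mathbf{A_2}$: Here $G=PU(3)$, and we may compute with the Hilbert--Schmidt norm. By Lemma \ref{T:min}(c), $Y=i\,\mathrm{diag}(y_1,y_2,y_3)$ has trace zero and positive gaps $a=y_1-y_2$ and $b=y_2-y_3$. By symmetry, assume $a\le b$. For the first simple root, take $x_\alpha$ to be the real rotation through $\pi/8$ in the first two coordinates. Choose $h=x_\alpha u\in H$ with $|u|<\pi/4$, and represent $u$ by a unitary matrix whose eigenvalues have arguments in $(-\pi/8,\pi/8)$. This matrix moves each vector through less than $\pi/8$, so $|h_{11}|>\cos\frac\pi4$ and $|h_{33}|>\cos\frac\pi8$. With $s_{ij}=|h_{ij}|^2+|h_{ji}|^2$, it follows that
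\[
s_{12}+s_{13}<1,\qquad s_{13}+s_{23}<2\sin^2\frac\pi8<\frac13.
\]
Therefore
\begin{align*}
\|\Ad_hY-Y\|^2&=a^2(s_{12}+s_{13})+b^2(s_{13}+s_{23})+2ab\,s_{13}\\
&<a^2+\tfrac13(b^2+2ab)\le\tfrac23(a^2+ab+b^2)=\|Y\|^2.
\end{align*}
This contradicts Lemma \ref{T:min}(d).

\smallskip
For the other two types we use the torus $T$ of Lemma \ref{T:torus}, and measure angles in degrees. Let $\theta$ be a long root and $\gamma$ a root orthogonal to it. Small logarithms of elements of $T$ are tangent to $T$. Hence there is a $Z$ tangent to $T$ with
\begin{equation}\label{E:Z}
\exp Z\in H,\qquad |Z-\tfrac\pi8\theta^\vee|<\pi/4.
\end{equation}
Then $|Z|<\pi/2$, so $\sigma(Z)\le0$. Put $p=\theta(Z)$ and $q=\gamma(Z)$, choosing the sign of $\gamma$ so that $q\ge0$. By \eqref{E:Z}, $0<p<90^\circ$.

\smallskip\noindent
$\mathbf{B_2}$: Up to sign, the roots take the values $p$, $q$ and $(p\pm q)/2$, and $q<45^\circ$. If none of these is zero, then
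\[
\sigma(Z)=\cos p+\cos q+2\cos\tfrac p2\cos\tfrac q2-2>\cos45^\circ+\sqrt2\cos22.5^\circ-2>0.
\]
If $p=q$, all the values are below $45^\circ$, and again $\sigma(Z)>0$. So $q=0$ and $Z=\frac p2\theta^\vee$. For $0<|t|\le80^\circ$ we have
\[
\sigma(\tfrac t2\theta^\vee)=\cos t+2\cos\tfrac t2-\tfrac32>0,
\]
and hence $\exp(\frac t2\theta^\vee)\notin H$. Thus $80^\circ<p<90^\circ$. But then $(\exp Z)^8=\exp(\frac t2\theta^\vee)$ with $t=8p-720^\circ\in(-80^\circ,0)$, a contradiction.

\smallskip\noindent
$\mathbf{G_2}$: Now \eqref{E:Z} gives $|p-45^\circ|+3q<90^\circ$, so $q<30^\circ$ and $p+3q<135^\circ$. The absolute values of the positive roots at $Z$ are
\[
p,\quad \frac{p+3q}2,\quad\frac{p+q}2,\quad q,\quad\frac{|p-q|}2,\quad\frac{|p-3q|}2.
\]
They are less than $90^\circ$, $67.5^\circ$, $52.5^\circ$, $30^\circ$, $45^\circ$ and $45^\circ$, respectively. If $q=0$, then $\sigma(Z)>4\cos45^\circ-\frac52>0$. If $q>0$, the first four values and at least one of the last two are nonzero, so
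\[
\sigma(Z)>\cos67.5^\circ+\cos52.5^\circ+\cos30^\circ+\cos45^\circ-\tfrac52>0.06.
\]
Both cases contradict $\sigma(Z)\le0$.
\end{proof}

\section{Higher Rank}\label{S:three}

In rank at least three the Weyl chambers are narrow, and this forces one of the elements $x_\alpha$ to be far from $H$.

\begin{proposition}\label{T:rankthree}
There is no minimal counterexample of rank at least three.
\end{proposition}

\begin{proof}
Let $\alpha(Y)\ne0$, and let $Y_\alpha$ be the projection of $Y$ onto $\rrr\alpha^\vee$. Since $H$ is a net, Lemma \ref{T:min}(d) and the triangle inequality give
\[
\angle(Y,\Ad_{x_\alpha}Y)>\frac\pi3-\frac\pi4=\frac\pi{12}.
\]
The element $x_\alpha$ fixes $Y-Y_\alpha$ and turns $Y_\alpha$ through $\pi/4$. Comparing chords, we obtain
\begin{equation}\label{E:wall}
\frac{\|Y_\alpha\|}{\|Y\|}>\frac{\sin(\pi/24)}{\sin(\pi/8)}>\frac13.
\end{equation}

Every irreducible root system of rank at least three contains twelve roots forming a system of type $A_3$. In the simply laced case this is seen from the Dynkin diagram. In $B_n$, $C_n$ and $F_4$, take $\pm e_i\pm e_j$ with $i<j\le3$. These roots are long in $B_n$, so by Lemma \ref{T:min}(c) none of the twelve vanishes on $Y$.

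In the standard coordinates for $A_3$, the projection of $Y$ onto their span is then $(y_1,\dots,y_4)$, with sum zero and distinct entries. Let $\delta$ be the least gap between two entries, and $\alpha$ the corresponding root. Then $\|Y_\alpha\|^2=\delta^2/2$, and
\[
\|Y\|^2\ge\frac14\sum_{i<j}(y_i-y_j)^2\ge\frac{3+2\cdot4+9}{4}\,\delta^2=10\|Y_\alpha\|^2.
\]
This contradicts \eqref{E:wall}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\diam(G/H)<\pi/4$. By Lemma \ref{T:red}, the Lie algebra of $H$ is an ideal. Hence the identity component $G'$ of $H$ is a direct factor, $G=G''\times G'$, and $H=H''\times G'$ with $H''$ a finite net in $G''\ne1$. Propositions \ref{T:ranktwo} and \ref{T:rankthree} show that $G''$ is a power of $SO(3)$, and Proposition \ref{T:rankone} completes the proof.
\end{proof}

\section{Double Cosets}\label{S:double}

We now prove Theorem B, beginning with its last assertion.

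\subsection{Diameters for products}
In $SO(3)^{2m}$ take
\[
K=\{(a_1,a_1,\dots,a_m,a_m)\},\qquad H=\{(1,b_1,b_1,\dots,b_{m-1},b_{m-1},1)\}.
\]
Given $x=(x_i)$, put $y_i=x_i^{-1}$ for odd $i$ and $y_i=x_i$ for even $i$. The action of $K\times H$ is generated by the moves $(y_i,y_{i+1})\mapsto(y_ia^{-1},ay_{i+1})$. So the product $y_1\cdots y_{2m}$ is a complete invariant of the double coset. Any two values $w,w'$ of this product satisfy $w'=wu^{2m}$ for some $u$ with $|u|\le\pi/(2m)$. They are represented by $y=(w,1,\dots,1)$ and $y'=(wu,u,\dots,u)$. Hence the diameter is positive and at most $\pi/(2m)$.

\subsection{Reduction to classical groups of large rank}
We use the following results. From now on $c$ and $C$ denote positive absolute constants.
\begin{enumerate}
\item[(i)] The nonzero diameters of isometric quotients of the unit spheres $S^n$, $n\ge2$, have a positive lower bound independent of $n$. Those of a fixed compact homogeneous Riemannian manifold with finite fundamental group also have a positive lower bound \cite{GLLM}.
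\item[(ii)] A finite subgroup of $U(N)$, $N\ge71$, has an abelian subgroup of index at most $(N+1)!$ \cite{Co}.
\item[(iii)] Let $1\le s\le D/(\log3D)^C$. For any orbit of a unit vector under a finite subgroup of $O(D)$, there is an $s$-dimensional subspace onto which all points of the orbit have projections of length at most $C/\sqrt{\log(D/s)}$ \cite[Theorem 1.2]{SSZ}.
\item[(iv)] Let $\mu$ be Haar probability measure on $SO(n)$, $SU(n)$ or $Sp(n)$, $n\geq3$. If $f$ is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then $\mu\{f\ge\int f+t\}\le\exp(-cnt^2/\ell^2)$ \cite[Theorem 5.17]{Me}.
\end{enumerate}

For a fixed $G$, the metric $d$ is uniformly equivalent to the Riemannian one. By (i) we may therefore discard finitely many simple groups. Passing to a cover, we let $G$ be $SO(n)$, $SU(n)$ or $Sp(n)$, acting on $\ff^n$ for $\ff=\rrr$, $\ccc$ or $\hh$, with $n$ larger than any absolute constant we need. The subgroups $K$ and $H$ are replaced by their preimages, and $KH\neq G$. We regard $G$ as a subgroup of $U(N)$, where $N=n$, $n$ or $2n$, and write $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix.

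Inspection of the roots shows that $\|X\|_{\op}\le|X|$ for $X\in\fg$. This has two consequences. First, Lemma \ref{T:bern} applies to polynomials of degree $q$ in the entries of $g$ and $\bar g$. Second, if $B_r=\{g\in G:\|g-1\|_{\op}\le r\}$, then
\begin{equation}\label{E:cover}
\diam(K\backslash G/H)<r\le1\quad\Longrightarrow\quad G=B_rKgH\text{ for every }g\in G.
\end{equation}

\subsection{Diameters when one subgroup is finite}
Let $\epsilon=1/20$. Call $H$ \emph{thin} if $H\subset B_\epsilon F$ for a set $F\subset G$ of at most $\exp(n^{5/4})$ elements. An abelian subgroup lies in a torus of $U(N)$, and so is covered by $C^N$ sets of diameter $\epsilon$ in the operator norm. Thus a group with an abelian subgroup of index at most $(N+1)!$ is thin. By (ii), finite groups are thin.

\begin{lemma}\label{T:thin}
Suppose that $H$ is thin and that $K$ preserves no nonzero $\ff$-subspace of dimension less than $\sqrt n$. Then $\diam(K\backslash G/H)\ge\epsilon$.
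\end{lemma}

\begin{proof}
Otherwise $G=B_{2\epsilon}KF$ by \eqref{E:cover}, so $\mu(B_{2\epsilon}K)\ge\exp(-n^{5/4})$. If $K$ is finite, it is thin too, and $\mu(B_{3\epsilon})\ge\exp(-2n^{5/4})$. But (iv), applied to $\mathrm{Re}\tr(g)/N$, gives $\mu(B_{3\epsilon})\le\exp(-cn^2)$.

Let $K$ be infinite. We choose a real space $\fm$ of normal matrices, invariant under conjugation by $K$. If $K$ is reducible on $\ff^n$, let $\fm=\rrr P$, where $P$ projects onto an invariant subspace of dimension $r$ with $\sqrt n\le r\le n/2$. Otherwise, let $\fm$ be the smaller of the Lie algebra $\fk$ and its orthogonal complement in $\fg$. Let $X_1,\dots,X_p$ be an orthonormal basis of $\fm$, let $\Pi$ be the projection onto $\fm$, and put
\[
f(g)=\Bigl(\frac1p\sum_a\|\Pi(gX_ag^{-1})\|^2\Bigr)^{1/2}.
\]
Then $f\ge1-4\epsilon=0.8$ on $B_{2\epsilon}K$. In the first case $\int f=r/n$, and in the second $\int f^2=p/\dim\fg$. So $\int f\le1/\sqrt2$ in both.

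By the triangle inequality, $f$ has Lipschitz constant at most $2\|\frac1p\sum X_a^*X_a\|_{\op}^{1/2}$. This is at most $2/\sqrt r$ in the first case. In the second it is $2/\sqrt N$, because the sum is self-adjoint and commutes with $K$, hence is scalar. Now (iv) gives $\mu(B_{2\epsilon}K)\le\exp(-cn^{3/2})$, a contradiction.
\end{proof}

\begin{proposition}\label{T:finite}
If $H$ is finite, then $\diam(K\backslash G/H)\ge\epsilon$.
\end{proposition}

\begin{proof}
By Lemma \ref{T:thin}, we may assume that $K$ preserves a subspace $W$ of dimension $0<r<\sqrt n$. Let $Q$ consist of those of $\pm1,\pm i,\pm j,\pm k$ which lie in $\ff$, acting as scalars. Apply (iii) to the orbit of a unit vector $v$ under $H\times Q$. We get a real subspace $E$ of dimension $4r$ onto which the orbit has projections of length at most $1/4$. Choose $\ff$-orthonormal vectors $w_1,\dots,w_r\in E$ one at a time, and let $W'$ be their $\ff$-span. Then $W'$ is an orthogonal sum of at most four $Q$-translates of a subspace of $E$. So each $hv$, $h\in H$, projects onto $W'$ with length at most $1/2$.

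Take $g\in G$ with $gW'=W$. For every $x\in B_\epsilon KgH$, the vector $xv$ projects onto $W$ with length at most $\frac12+\epsilon$. Since some $x\in G$ has $xv\in W$, the result follows from \eqref{E:cover}.
\end{proof}

Inversion interchanges the roles of $K$ and $H$. We may therefore assume in the rest of this section that both are infinite. We will use the following remark.

\medskip\noindent
\textbf{Observation}: \emph{If $K$ and $H$ fix nonzero vectors $w$ and $w'$ in the same nontrivial irreducible real $G$-module of tensors of degree four, then $\diam(K\backslash G/H)\ge\pi/4$.}

\smallskip
Indeed, $\langle gw',w\rangle$ has mean zero and does not vanish identically, so Lemma \ref{T:bern} applies with $q=4$.

\subsection{Diameters for the infinite subgroups of $SO(n)$}
Recall that the Weyl tensors, the algebraic curvature tensors with zero Ricci contraction, form an irreducible $SO(n)$-module for $n\ge5$. If the Weyl component of a quadratic form $R$ on $\Lambda^2\rrr^n$ vanishes, then
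\begin{equation}\label{E:weyl}
R(u\wedge v)=S(u,u)+S(v,v)\quad\text{for orthonormal }u,v,
\end{equation}
where the symmetric form $S$ depends equivariantly on $R$ \cite[Section 1.G]{Be}.

\begin{lemma}\label{T:weyl}
An infinite proper closed subgroup $K\subset SO(n)$ fixes a nonzero Weyl tensor, unless its identity component $K^0$ is conjugate to $SO(n-1)$.
\end{lemma}

\begin{proof}
Suppose that it fixes none, so that \eqref{E:weyl} holds for every $K$-invariant $R$. If $K$ preserves a subspace $W$ of dimension and codimension at least two, let $R$ be the squared length of the projection onto $\Lambda^2W$. For orthonormal $e_1,e_2\in W$ and $e_3,e_4\in W^\perp$, we have
\[
R(e_1\wedge e_2)+R(e_3\wedge e_4)\ne R(e_1\wedge e_3)+R(e_2\wedge e_4),
\]
contrary to \eqref{E:weyl}. Hence $K$ acts irreducibly on a subspace $W$ of dimension $m\ge n-1$, and $\fk\subset\mathfrak{so}(W)$.

Weyl tensors on $W$ extend by zero to Weyl tensors on $\rrr^n$. So \eqref{E:weyl} holds for invariant forms on $\Lambda^2W$, now with $S$ scalar. Let $\fm\ne0$ be a $K$-invariant subspace of $\mathfrak{so}(W)=\Lambda^2W$. The projections onto $\fm$ of the unit bivectors $u\wedge v$ then have constant, and hence positive, length. Thus $\fm u=u^\perp\cap W$ for every unit vector $u\in W$. In particular $\dim\fm\ge m-1$, and $K^0$ is transitive on the unit sphere of $W$.

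By the classification of such groups \cite[7.13]{Be}, either $K^0=SO(W)$, or its largest simple factor is $SU(m/2)$ or $Sp(m/4)$. The centralizer of that factor in $\mathfrak{so}(W)$ would be an invariant subspace of dimension $1$ or $3$. So $K^0=SO(W)$, and $m=n-1$.
\end{proof}

\begin{proposition}\label{T:real}
If $G=SO(n)$, then $\diam(K\backslash G/H)\ge c$.
\end{proposition}

\begin{proof}
By the Observation and Lemma \ref{T:weyl}, we may assume that $H^0$ is the stabilizer of a unit vector $v$. Then $Hv\subset\{\pm v\}$. The group $\pm K$ is not transitive on $S^{n-1}$, since otherwise $K^0$ would be transitive and $KH=G$. If the diameter is less than $r\le 1$, then \eqref{E:cover} shows that every orbit of $\pm K$ comes within Euclidean distance $r$ of every point of the sphere. So $r\ge c$ by (i).
\end{proof}

\subsection{Diameters for the infinite subgroups of $SU(n)$ and $Sp(n)$}
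Let $W$ be a Hermitian space of dimension $m$. Suppose that $\fs\subset\mathfrak{su}(W)$ acts irreducibly, and that its normalizer in $U(W)$ permutes its $s$ simple factors transitively. Then
\begin{equation}\label{E:small}
\fs=\mathfrak{su}(W),\ \mathfrak{so}(W)\text{ or }\mathfrak{sp}(W),\qquad\text{or else}\qquad\dim\fs\le Cm.
\end{equation}
For $s\ge2$, the space $W$ is a tensor product of $s$ spaces of equal dimension, so $\dim\fs\le sm^{2/s}\le Cm$. For $s=1$, this is the standard consequence of Weyl's dimension formula that a nontrivial irreducible module of a classical algebra of rank $r$, other than the natural module or its dual, has dimension at least $cr^2$.

By a \emph{quartic} we mean a real homogeneous polynomial of degree four on $\ff^n$ which is invariant under unit scalars and nonconstant on the unit sphere. Closely related invariants are constructed in \cite{CDZ}, using moment maps and quaternionic symmetric spaces. For large $n$ a direct estimate is enough.

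\begin{lemma}\label{T:quartic}
An infinite proper closed subgroup $K$ of $SU(n)$ or $Sp(n)$ preserves a quartic, unless $\ff=\ccc$ and $K^0$ is conjugate to $Sp(n/2)$.
\end{lemma}

\begin{proof}
Let $\fs$ be a minimal nonzero $K$-invariant ideal of $\fk$. Its commutant $A$ in $M_n(\ff)$ is a proper $*$-subalgebra normalized by $K$.

Suppose first that $\fs$ is reducible on $\ccc^N$, so that $A$ is larger than the center of $M_n(\ff)$. If $A$ is not simple, use $\sum\|P_iv\|^4$, where the $P_i$ are its minimal central projections. If $\ff=\hh$ and the center of $A$ is $\rrr+\rrr J$ with $J^2=-1$, use $|v^*Jv|^2$. In a basis with $J=i\cdot1$, this is $1$ at $e_1$ and $0$ at $e_1+e_2j$. Otherwise $M_n(\ff)$ is the tensor product of $A$ and its commutant, and one of these two is $M_a(\ccc)$ for $\ff=\ccc$, or $M_a(\rrr)$ for $\ff=\hh$. Accordingly, $K$ and the unit scalars preserve a decomposition of $\ff^n$ as $\ccc^a\otimes\ccc^b$ or $\rrr^a\otimes\rrr^b$, with $a,b\ge2$. Use the sum of the fourth powers of the singular values of $v$.

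Now let $\fs$ be irreducible on $\ccc^N$. Then $\fs=\fk$ by Schur's lemma, and \eqref{E:small} applies. Of its first three cases, none gives a proper subalgebra of $\mathfrak{sp}(n)$. For $\ff=\ccc$, the orthogonal case has the quartic $|v^tv|^2$, and the symplectic case is the stated exception.

There remains the case $\dim\fs\le CN$. Take a basis $X_a$ of $\fs$, orthonormal for the negative of its own Killing form, and put $\phi(v)=\sum|v^*X_av|^2$. This is $K$-invariant. Let $\lambda$ be the highest weight of $\ccc^N$ and $\rho$ the half sum of the positive roots of $\fs$. Then $\sum X_a^*X_a=\langle\lambda,\lambda+2\rho\rangle$, and $\phi\ge\|\lambda\|^2$ at a unit highest weight vector. For $X\in\fg$, the mean of $|v^*Xv|^2$ on the unit sphere is $\|X\|^2/(N(N+1))$ if $\ff=\ccc$, and three times this if $\ff=\hh$. If $\phi$ were constant on the sphere, we would therefore have
\[
N+1\le\frac{3\langle\lambda,\lambda+2\rho\rangle}{\|\lambda\|^2}\le3+\frac{6\|\rho\|}{\|\lambda\|}.
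\]
The Freudenthal--de Vries formula gives $\|\rho\|^2=\dim\fs/24$. Also $\|\lambda\|\ge\|\alpha\|/2$ for some root $\alpha$, and $\|\alpha\|^2\ge1/(3h^\vee)\ge c/\sqrt{\dim\fs}$, where $h^\vee$ is the dual Coxeter number of a simple factor. So the right side is at most $CN^{3/4}$, which is impossible for large $n$.
\end{proof}

\begin{proposition}\label{T:complex}
If $G=SU(n)$ or $Sp(n)$, then $\diam(K\backslash G/H)\ge\epsilon$.
\end{proposition}

\begin{proof}
The harmonic polynomials of degree four which are invariant under unit scalars form an irreducible $G$-module, being an eigenspace of the Laplacian on $\ff P^{n-1}$. A group which preserves a quartic fixes a nonzero vector in it. Indeed, if the harmonic component of degree four vanishes, the harmonic component $\psi$ of degree two does not. Then $\psi^2$ is not divisible by the irreducible polynomial $\|v\|^2$, so its harmonic component of degree four is nonzero.

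By the Observation and Lemma \ref{T:quartic}, we may thus assume that $G=SU(n)$ and $H^0=Sp(n/2)$. Then $H$ preserves a symplectic form $\omega$ up to unit scalars. Put $\omega_g=g\cdot\omega$. It is enough to find a nonconstant $K$-invariant polynomial in $\omega_g$ and $\bar\omega_g$, of degree at most four and unchanged by unit scalars, for then Lemma \ref{T:bern} gives the bound $\pi/8$. It is also enough to show that $K$ is thin, by Lemma \ref{T:thin} with the two groups interchanged.

If $K$ preserves a subspace $W$ with $2\le\dim W\le n/2$, use $\|\omega_g|_W\|^2$, which vanishes for some $g$ but not for all. Otherwise $K$ is irreducible on a subspace $W$ of dimension at least $n-1$.

Suppose that $K$ is reducible on $\Lambda^2W^*$, and let $\Pi\ne0,1$ be an invariant orthogonal projection. Under $SU(W)$ we have
\[
\End(\Lambda^2W^*)=\ccc\oplus\mathfrak{sl}(W)\oplus U
\]
with $U$ irreducible. Since $K$ fixes no nonzero vector in $\mathfrak{sl}(W)$, the $U$-component of $\Pi$ is nonzero. So is that of the projection onto the line through $\omega|_W$. For a Hermitian operator in the first two summands has eigenvalues of the form $a_i+a_j$, $i<j$, and these cannot have exactly one nonzero member. Hence $\|\Pi(\omega_g|_W)\|^2$ is nonconstant on $SU(W)$, as required.

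We may now assume that $K$ is irreducible on $\Lambda^2W^*$. Let $\fk'$ be the projection of $\fk$ to $\mathfrak{su}(W)$. If $\fk'=0$, then $K$ acts on $W$ as a finite group up to scalars, and is thin by (ii). Otherwise let $\fs$ be a minimal nonzero $K$-invariant ideal of $\fk'$. If $\fs$ is reducible on $W$, then $K$ either permutes several isotypic components or preserves a nontrivial tensor decomposition. Irreducibility on $\Lambda^2W^*$ allows only the first possibility, with components of dimension one. Then $K$ is monomial, and so thin. If $\fs$ is irreducible, we go through the cases of \eqref{E:small}.

\smallskip\noindent
$\fs=\mathfrak{su}(W)$: Then $K\supset SU(W)$. Since $H$ is transitive on the unit sphere, $KH=G$, which is excluded.

\smallskip\noindent
$\fs=\mathfrak{sp}(W)$: This is excluded by irreducibility on $\Lambda^2W^*$.

\smallskip\noindent
$\fs=\mathfrak{so}(W)$: In a suitable orthonormal basis, $K$ acts on $W$ by unit multiples of real orthogonal matrices. Use $|\tr\Omega_g^2|^2$, where $\Omega_g$ is the matrix of $\omega_g|_W$. Up to a unit scalar, $\Omega_g$ can be any block diagonal matrix with blocks $\left(\begin{smallmatrix}0&z_j\\-z_j&0\end{smallmatrix}\right)$, $|z_j|=1$, and one further zero if $\dim W$ is odd. The value is then $4|\sum z_j^2|^2$, which is nonconstant.

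\smallskip\noindent
$\dim\fs\le Cn$: We show that $K$ is thin. A coroot of $\fs$ has eigenvalues of modulus at most $n$ on $W$. So each element of the connected group $S$ with Lie algebra $\fs$ is $\exp X$ for some $X\in\fs$ with $\|X\|_{\op}\le\pi n^2$. As $\exp$ is $1$-Lipschitz in this norm, $S$ is covered by $(Cn^2)^{\dim\fs}$ sets of diameter $\epsilon/2$. The elements of $K$ inducing inner automorphisms of $\fs$ lie in the product of $S$ with the scalars of $W$ and of $W^\perp$. They form a subgroup of index at most $6^ss!$, where the number $s$ of simple factors satisfies $2^s\le n$. Thus $K$ is covered by $\exp(Cn\log n)$ sets of diameter $\epsilon$.
\end{proof}

Propositions \ref{T:finite}, \ref{T:real} and \ref{T:complex} complete the proof of Theorem B.

\section{Conclusions}\label{S:concl}

The same estimates give the best constant for homogeneous spaces of simple groups of large rank.

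\begin{theorem}\label{T:large}
For all but finitely many simple $G$, every proper closed subgroup $H$ satisfies $\diam(G/H)\ge\pi/2$. Equality holds for $SO(2m+1)/O(2m)$.
\end{theorem}

\begin{proof}
For infinite $H$ the bound is Lemma \ref{T:red}. Let $H$ be finite, and use the notation of Section \ref{S:double}. If $|X|<\pi/2$, then all but at most two eigenvalues of $\exp X$ lie on an arc of length $\pi/2$. So $|\tr g|/N\ge0.6$ for $g\in(\exp X)B_\epsilon$. By (iv), this inequality defines a set of measure at most $\exp(-cn^2)$. If the diameter were less than $\pi/2$, then $\exp(n^{5/4})$ translates of this set would cover $G$, since $H$ is thin. This is impossible for large $n$.

Finally, any two lines in $\rrr^{2m+1}$ differ by a plane rotation $g$ through at most $\pi/2$, and $|g|$ is the angle of this rotation.
\end{proof}

Table \ref{Ta:sum} lists the bounds we have obtained.

\begin{table}[ht]
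\caption{Infima of Nonzero Diameters}\label{Ta:sum}
\begin{tabular}{llc}
Quotient & Group $G$ & Infimum\\
$G/H$ & arbitrary & $\beta$\\
$G/H$ & no factor $SO(3)$ & at least $\pi/4$\\
$G/H$ & simple, of large rank & $\pi/2$\\
$K\backslash G/H$ & simple & positive\\
$K\backslash G/H$ & arbitrary & $0$
\end{tabular}
\end{table}

In the language of quantum gates, a subset of $PU(n)$, $n\ge3$, is universal as soon as the group it generates comes within distance less than $\pi/4$ of every element. For $n=2$ the exact threshold is $\beta$.

We have not determined the best constants in the second and fourth rows of the table. The one in the fourth row is at most $\pi/6$: take $H=SO(7)$ in $SO(8)$, and let $K=SO(4)$ act on $S^7$ by the cohomogeneity one action of diameter $\pi/6$ in \cite[Table 1]{DGMS}.

\end{document}
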